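\documentclass[journal]{IEEEtran}
\usepackage{amsmath, amssymb, amsthm, mathtools, cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\x}{\bs{x}}
\newcommand{\y}{\bs{y}}
\newcommand{\z}{\bs{z}}
\newcommand{\xx}{\bs{\bar{x}}}
\newcommand{\yy}{\bs{\bar{y}}}
\newcommand{\Sp}{\bs{S}}
\newcommand{\C}{\bs{C}}
\newcommand{\B}{\bs{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\da}{d_{\textnormal{a}}}
\newcommand{\ds}{d_{\textnormal{s}}}
\newcommand{\Ma}{M^{\textnormal{a}}}
\newcommand{\Ms}{M^{\textnormal{s}}}
\newcommand{\na}[1]{\|#1\|_{\textnormal{a}}}
\newcommand{\defeq}{\coloneqq}

\begin{document}

\title{Runlength-Limited Shift-Correcting Codes:\\ A Short Proof of the Asymptotic Bounds}
\author{Claude}
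\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kova\v{c}evi\'c determined, up to explicit constant factors, the size of the largest $(d,k)$-constrained codes that correct a fixed number of bit-shifts, in both the asymmetric and the symmetric error model.
A short proof of his bounds is given here, with the same constants and for all $0 \leq d < k \leq \infty$.
Everything that is needed about typical constrained sequences follows from one Chernoff estimate for independent block lengths, and all the codes come from one lemma on power sums modulo a prime.
Analytic combinatorics, the optimization of growth exponents, and the theory of Sidon sets and lattice packings are not used.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{recorded} pulse may be detected slightly earlier or later than it was written.
The resulting errors, known as bit-shifts, have long been studied together with the runlength constraints that recording systems place on their inputs \cite{shamai, levenshtein, roth}.
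A basic question is how many constrained sequences must be given up in order to correct $t$ such errors.
Kova\v{c}evi\'c \cite{kovacevic} showed that an optimal code of length $n$ retains a fraction of order $n^{-t}$ of them, and he bounded the implied constant from both sides.
This paper gives a simpler proof of that result.
The model is recalled first, and the two proofs are then compared.

\subsection{The Channel Model}

Let $0 \leq d < k \leq \infty$, and let $L$ be the set of integers $\ell$ with $d+1 \leq \ell \leq k+1$.
As in \cite{kovacevic}, an input is a binary string of length $n$ of the form
\begin{equation}
\label{eq:blocks}
  \x = 0^{\ell_1-1}1 \; 0^{\ell_2-1}1 \cdots 0^{\ell_W-1}1 , \qquad \ell_1, \ldots, \ell_W \in L .
\end{equation}
We call $\ell_1, \ldots, \ell_W$ the block lengths of $\x$, and $W$ its weight.
The set of inputs is denoted by $\Sp(n)$ and its size by $S(n)$.
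The positions of the $1$'s form the vector $\xx \in \Z^W$, where $\bar{x}_i = \ell_1 + \cdots + \ell_i$.

The channel adds an integer vector $\bs{e}$ to $\xx$.
The numbers of right-shifts and left-shifts are $\sum_i e_i^+$ and $\sum_i e_i^-$, where $a^{\pm} \defeq \max\{\pm a, 0\}$.
The weight is thus preserved, while the constraint need not be.

\subsection{Main Results}

We prove the two main theorems of \cite{kovacevic}, numbered 7 and 11 there.
They appear below as Theorem \ref{thm:a}, where the two directions of shift have separate budgets, and Theorem \ref{thm:s}, where only the total number of shifts is limited.

The proof in \cite{kovacevic} first finds the growth exponent of constant-weight $(d,k)$-sequences from a theorem on Riordan arrays.
It then maximizes implicitly defined exponents in one and in two variables to obtain the typical weight and the typical frequency of each block, and from these it infers the frequencies of adjacent pairs of blocks.
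Its codes are cut out of lattices, which are supplied by Bose--Chowla Sidon sets, an isometry with the root lattice $A_m$, the Golomb--Welch tilings, and Berlekamp's Lee-metric codes.
We know of no later proof of these bounds that is simpler%
\footnote{Typicality is treated for general runlength sets in \cite{kov+vuk}, which also builds on multivariate analytic combinatorics. Disjoint transpositions of $q$-ary symbols are studied in \cite{kkg}. Applying binary BCH codes to prefix sums \cite{gabrys, wang, ataba} is a quick way to codes of the right order of magnitude, but it does not give the factor $\mu^t$ in \eqref{eq:a_lower} and \eqref{eq:s_lower}.}.

Two short lemmas replace this material.
Lemma \ref{lem:typical} counts adjacent pairs of blocks directly, and the weight is a special case.
Its proof subtracts from each pair indicator a multiple of the block length, chosen so that the difference has mean zero.
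Since the block lengths add up to $n$, the number of blocks never has to be fixed or estimated beforehand, and no exponent has to be computed.
Lemma \ref{lem:power}, a consequence of Newton's identities, yields all the codes for both models.
The only non-elementary fact we use is the prime number theorem, in the form: the least prime exceeding $y$ is $(1+o(1))y$ as $y \to \infty$.
The lattice construction in \cite{kovacevic} depends on such a fact as well.

The tools are classical, and the contribution is the short route through them.
The distribution of block lengths in Section \ref{sec:space} is the maxentropic one of Zehavi and Wolf \cite{zehavi}, and the way we count with it is standard in renewal theory \cite[Ch.~XIII]{feller}.
The tail estimate is Chernoff's \cite{chernoff}, and the splitting of a sum into independent subsums goes back at least to Hoeffding \cite{hoeffding}.
Power-sum checks are due to Varshamov \cite{varshamov} for asymmetric errors and to Berlekamp \cite[Ch.~9]{berlekamp} for the Lee metric; Roth and Siegel \cite{roth} applied checks of this kind to bit-shifts.
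The packing argument and the use of the modulus $2t+1$ are taken from \cite{kovacevic}, in simplified form.

\subsection{Notation}

The parameters $d$, $k$ and $t \geq 1$ are fixed, implied constants may depend on them, and limits are taken as $n \to \infty$.
We write $a_n \lesssim b_n$, or $b_n \gtrsim a_n$, if $a_n \leq (1+o(1)) b_n$, and $a_n \sim b_n$ if $a_n/b_n \to 1$.
Logarithms are binary.
Let $\rho \in (0,1)$ be the root of $\sum_{\ell \in L} \rho^\ell = 1$, and put
\begin{equation}
\label{eq:constants}
  \mu \defeq \sum_{\ell \in L} \ell \rho^\ell , \qquad
  \theta \defeq (1-\rho^{d+1})(1-\rho^{k+1}) ,
\end{equation}
where $\rho^\infty = 0$.

\section{The Space of Constrained Sequences}
\label{sec:space}

In this section we show that, with negligibly few exceptions, an input has about $n/\mu$ ones, and that for each direction about $\theta n/\mu$ of them can be moved one step without violating the constraint.

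\subsection{Probabilistic Representation}

Let $X_1, X_2, \ldots$ be independent, with $\Pr\{X_i = \ell\} = \rho^\ell$ for $\ell \in L$, so that $\E X_i = \mu$.
With the string \eqref{eq:blocks} associate the event
\begin{equation}
  E_{\x} \defeq \{X_1 = \ell_1, \ldots, X_W = \ell_W\} .
\end{equation}
Its probability is $\rho^n$ for every $\x \in \Sp(n)$.
These events are disjoint, because the partial sums of the $X_i$ equal $n$ at most once.
Hence every $\bs{A} \subseteq \Sp(n)$ satisfies
\begin{equation}
\label{eq:count}
  |\bs{A}| = \rho^{-n} \Pr\Big\{ \bigcup_{\x \in \bs{A}} E_{\x} \Big\} .
\end{equation}
We also recall that, for some $\gamma > 0$ and all large $n$,
\begin{equation}
\label{eq:size}
  \gamma \rho^{-n} \leq S(n) \leq \rho^{-n} .
\end{equation}
The upper estimate is a case of \eqref{eq:count}, and the lower one is a weak form of the renewal theorem%
\footnote{Here is a direct proof. The number $u_n \defeq \rho^n S(n)$ is positive for large $n$, since $L$ contains the coprime numbers $d+1$ and $d+2$. If $k < \infty$, removing the first block gives $u_n = \sum_{\ell \in L} \rho^\ell u_{n-\ell}$. If $k = \infty$, the first block either has length $d+1$ or can be shortened by one, so $u_n = \rho^{d+1} u_{n-d-1} + \rho u_{n-1}$ for large $n$, and $\rho^{d+1} + \rho = 1$. In both cases $u_n$ is a weighted average over a window of preceding terms of fixed length. It therefore never falls below the minimum over a window of positive terms.}.

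\subsection{Typical Sequences}

For $P \subseteq L \times L$, let $N_P(\x)$ be the number of indices $1 \leq i < W$ with $(\ell_i, \ell_{i+1}) \in P$, and let
\begin{equation}
  \phi_P \defeq \mu^{-1} \Pr\{(X_1, X_2) \in P\} .
\end{equation}

\begin{lemma}
\label{lem:typical}
For each $P \subseteq L \times L$, all but $\Oh\big(S(n) \, n e^{-n^{1/6}}\big)$ strings $\x \in \Sp(n)$ satisfy
\begin{equation}
\label{eq:typical}
  |N_P(\x) - \phi_P n| \leq 3 n^{2/3} .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $I_i$ be the indicator of the event $(X_i, X_{i+1}) \in P$.
The variables $Y_i \defeq I_i - \phi_P X_i$ have mean zero, and on $E_{\x}$,
\begin{equation}
  Y_1 + \cdots + Y_W = N_P(\x) - \phi_P n + I_W .
\end{equation}
If $\x$ violates \eqref{eq:typical}, this sum exceeds $2n^{2/3}$ in absolute value.
Separating odd and even indices, we see that on $E_{\x}$ one of the $2n$ sums
\begin{equation}
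\label{eq:sums}
  \sum_{i=1}^{j} Y_{2i-1} , \qquad \sum_{i=1}^{j} Y_{2i} , \qquad 1 \leq j \leq n ,
\end{equation}
exceeds $n^{2/3}$ in absolute value.

Each sum $Z$ in \eqref{eq:sums} consists of at most $n$ independent copies of $Y_1$.
Since $X_1$ has a geometrically decaying tail, $\E e^{sY_1}$ is finite and smooth near $s = 0$.
As $\E Y_1 = 0$, it is at most $1 + Ks^2$ there, for some constant $K > 0$.
Taking $s = \pm n^{-1/2}$ gives $\E e^{sZ} \leq (1 + K/n)^n \leq e^K$ for large $n$, so by Markov's inequality
\begin{equation}
  \Pr\big\{ |Z| > n^{2/3} \big\} \leq 2 e^{K} e^{-n^{1/6}} .
\end{equation}
By \eqref{eq:count} and the union bound, at most $4 e^K n e^{-n^{1/6}} \rho^{-n}$ strings violate \eqref{eq:typical}.
Now apply \eqref{eq:size}.
\end{IEEEproof}
\vspace{2mm}

For $i < W$, moving the $i$th $1$ one step to the right replaces $(\ell_i, \ell_{i+1})$ by $(\ell_i + 1, \ell_{i+1} - 1)$ and changes no other block.
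Call $i$ \emph{right-movable} if both new lengths lie in $L$, that is, if $\ell_i \neq k+1$ and $\ell_{i+1} \neq d+1$.
Similarly, call $i$ \emph{left-movable} if $\ell_i \neq d+1$ and $\ell_{i+1} \neq k+1$.

\begin{example}
\textnormal{
For $(d,k) = (1,3)$, the string $010001001$ has block lengths $(2,4,3)$.
Index $1$ is right-movable only, and index $2$ is left-movable only.
\hfill $\blacktriangle$}
\end{example}

Each of the two conditions defines a set $P$ with $\phi_P = \theta/\mu$, while $P = L \times L$ has $\phi_P = 1/\mu$ and $N_P(\x) = W-1$.
Call $\x$ \emph{typical} if \eqref{eq:typical} holds for these three sets.
By Lemma \ref{lem:typical}:
\begin{itemize}
\item[(T1)] the number of atypical strings is $o\big(S(n) n^{-t}\big)$;
\item[(T2)] a typical string has weight at most
$w_n \defeq n/\mu + 3n^{2/3} + 1$;
\item[(T3)] a typical string has at least
$m_n \defeq \theta n/\mu - 3n^{2/3}$
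right-movable indices and at least $m_n$ left-movable ones.
\end{itemize}

\section{Codes for Asymmetric Shifts}
\label{sec:a}

\subsection{Geometric Description}

For an integer vector $\z$, put $\na{\z} \defeq \max\{\sum_i z_i^+, \sum_i z_i^-\}$.
Let $\da(\x,\y) \defeq \na{\xx - \yy}$ if $\x$ and $\y$ have the same weight, and $\da(\x,\y) \defeq \infty$ otherwise.
The largest size of a code in $\Sp(n)$ with minimum $\da$-distance greater than $t$ is denoted by $\Ma(n;t)$.
For any $0 \leq r \leq t$, these are exactly the codes that correct $r$ right-shifts and $t-r$ left-shifts \cite{kovacevic}, since $\z$ is a difference of two such error patterns if and only if $\na{\z} \leq t$.

The sets we shall pack are the following.
For $0 \leq r \leq t$, let $\B_r(\x)$ consist of the strings in $\Sp(n)$ with position vector $\xx + \bs{u} - \bs{v}$, where $\bs{u}, \bs{v} \in \{0,1\}^W$ have disjoint supports of sizes $r$ and $t-r$, respectively.

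\begin{lemma}
\label{lem:ball}
If $n$ is large and $\x$ is typical, then
\begin{equation}
\label{eq:ball}
  |\B_r(\x)| \geq \frac{(m_n - 3t)^t}{r! \, (t-r)!} .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Choose $r$ right-movable indices and then $t-r$ left-movable ones, one at a time, each differing by at least $2$ from all earlier choices.
An earlier choice excludes at most three indices, so by (T3) there are at least $m_n - 3t$ options at every step.
The $t$ moves alter disjoint pairs of blocks, so together they produce a string in $\B_r(\x)$.
That string determines $\bs{u}$ and $\bs{v}$, and hence arises from at most $r! \, (t-r)!$ sequences of choices.
\end{IEEEproof}

\subsection{Codes and Bounds}

All our codes are defined by the checks
\begin{equation}
  \sigma_j(\x) \defeq \sum_{i=1}^{W} i^j \, \bar{x}_i , \qquad j = 0, 1, 2, \ldots
\end{equation}
Their distance comes from the following classical fact.

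\begin{lemma}
\label{lem:power}
Let $p$ be a prime, let $1 \leq s < p$, and let $\alpha_1, \ldots, \alpha_N$ be distinct nonzero elements of $\mathbb{F}_p$.
If a nonzero vector $\z \in \Z^N$ satisfies $\sum_i z_i \alpha_i^j = 0$ for $j = 1, \ldots, s$, then $\na{\z} > s$.
\end{lemma}
\begin{IEEEproof}
Suppose that $\na{\z} \leq s$.
Form one list in which each $\alpha_i$ occurs $z_i^+$ times and another in which it occurs $z_i^-$ times, and pad both with zeros to length $s$.
The two lists have the same power sums $\pi_1, \ldots, \pi_s$.
Since $s < p$, Newton's identities
\begin{equation}
  j \, e_j = \sum_{h=1}^{j} (-1)^{h-1} e_{j-h} \, \pi_h , \qquad e_0 = 1 ,
\end{equation}
show that they have the same elementary symmetric functions $e_1, \ldots, e_s$.
They are thus the roots, with multiplicity, of the same polynomial.
Hence $z_i^+ = z_i^-$ for all $i$, which means $\z = \bs{0}$, a contradiction.
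\end{IEEEproof}

\begin{theorem}
\label{thm:a}
Let $0 \leq d < k \leq \infty$ and $t \geq 1$.
With $\mu$ and $\theta$ as in \eqref{eq:constants},
\begin{subequations}
\begin{align}
\label{eq:a_lower}
  \Ma(n;t) &\gtrsim \frac{S(n)}{n^t} \, \mu^t , \\
\label{eq:a_upper}
  \Ma(n;t) &\lesssim \frac{S(n)}{n^t} \, \mu^t \, \frac{\lceil t/2 \rceil! \, \lfloor t/2 \rfloor!}{\theta^t} .
\end{align}
\end{subequations}
\end{theorem}
\begin{IEEEproof}
Let $p$ be the least prime exceeding $w_n$.
Then $p \sim n/\mu$, and $p > t$ for large $n$.
Sort the typical strings into $p^t$ classes according to
\begin{equation}
\label{eq:label}
  (\sigma_1, \ldots, \sigma_t) \bmod p .
\end{equation}
Let $\x \neq \y$ be in the same class.
If their weights differ, then $\da(\x,\y) = \infty$.
Otherwise their common weight is less than $p$ by (T2), and Lemma \ref{lem:power} with $\z = \xx - \yy$, $\alpha_i = i$ and $s = t$ gives $\da(\x,\y) > t$.
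So every class is a code of the required distance.
By (T1), the largest has size $\gtrsim S(n)/p^t$, which proves \eqref{eq:a_lower}.

For the upper bound, let $\C$ be a code with minimum $\da$-distance greater than $t$, and put $r = \lfloor t/2 \rfloor$.
The sets $\B_r(\x)$, $\x \in \C$, are disjoint.
Indeed, $\xx + \bs{u} - \bs{v} = \yy + \bs{u}' - \bs{v}'$ expresses $\xx - \yy$ as the difference of the nonnegative vectors $\bs{u}' + \bs{v}$ and $\bs{u} + \bs{v}'$, each with coordinate sum $t$.
This gives $\da(\x,\y) \leq t$ and hence $\x = \y$.
Counting the typical codewords by Lemma \ref{lem:ball} and the others by (T1), we obtain
\begin{equation}
\label{eq:pack}
  |\C| \leq S(n) \, \frac{r! \, (t-r)!}{(m_n - 3t)^t} + o\big(S(n) n^{-t}\big) .
\end{equation}
Since $m_n - 3t \sim \theta n/\mu$, this is \eqref{eq:a_upper}.
\end{IEEEproof}

\section{Codes for Symmetric Shifts}
\label{sec:s}

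\subsection{Geometric Description}

Let $\ds(\x,\y) \defeq \sum_i |\bar{x}_i - \bar{y}_i|$ if $\x$ and $\y$ have the same weight, and $\ds(\x,\y) \defeq \infty$ otherwise.
The largest size of a code in $\Sp(n)$ with minimum $\ds$-distance greater than $2t$ is denoted by $\Ms(n;t)$.
These are exactly the codes that correct $t$ shifts of arbitrary directions, since two Manhattan balls of radius $t$ in $\Z^W$ meet if and only if their centers are at distance at most $2t$.

\subsection{Codes and Bounds}

The constant in the lower bound of \cite{kovacevic} is $c(t) = \frac{1}{2t}$ for $t \leq 2$ and $c(t) = \frac{1}{2t+1}$ for $t \geq 3$.
Equivalently,
\begin{equation}
\label{eq:c}
  c(t) = \max\Big\{ \frac{1}{2t+1}, \, \frac{1}{2^t} \Big\} .
\end{equation}
Lemma \ref{lem:power} delivers both terms of this maximum, for every $t$.

\begin{theorem}
\label{thm:s}
Let $0 \leq d < k \leq \infty$ and $t \geq 1$.
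With $\mu$ and $\theta$ as in \eqref{eq:constants},
\begin{subequations}
\begin{align}
\label{eq:s_lower}
  \Ms(n;t) &\gtrsim \frac{S(n)}{n^t} \, \mu^t \, c(t) , \\
\label{eq:s_upper}
  \Ms(n;t) &\lesssim \frac{S(n)}{n^t} \, \mu^t \, \frac{t!}{(2\theta)^t} .
\end{align}
\end{subequations}
\end{theorem}
\begin{IEEEproof}
Split an optimal code for the asymmetric model into $2t+1$ classes according to $\sigma_0 \bmod (2t+1)$.
Suppose that $\x \neq \y$ lie in one class and $\ds(\x,\y) \leq 2t$, and put $\z = \xx - \yy$.
Then $\sum_i z_i$ is a multiple of $2t+1$ of absolute value at most $2t$, so it is zero.
It follows that $\da(\x,\y) = \ds(\x,\y)/2 \leq t$, a contradiction.
Thus $\Ms(n;t) \geq \Ma(n;t)/(2t+1)$, and \eqref{eq:a_lower} gives the first term in \eqref{eq:c}.

For the second term, let $q \sim 2n/\mu$ be the least prime exceeding $2w_n$, and take $n$ so large that $q > 2t$.
Sort the typical strings into $q^t$ classes according to
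\begin{equation}
  (\sigma_1, \sigma_3, \ldots, \sigma_{2t-1}) \bmod q .
\end{equation}
Let $\x \neq \y$ have the same class and the same weight $W$, and put $\z = \xx - \yy$.
Apply Lemma \ref{lem:power} with $s = 2t$ to the vector $(\z, -\z)$ and the elements $1, \ldots, W, -1, \ldots, -W$ of $\mathbb{F}_q$, which are distinct and nonzero by (T2).
The sums $\sum_i z_i \big(i^j - (-i)^j\big)$, $1 \leq j \leq 2t$, vanish identically for even $j$, and vanish modulo $q$ for odd $j$ by the definition of the classes.
Therefore
\begin{equation}
  \ds(\x,\y) = \na{(\z, -\z)} > 2t .
\end{equation}
The largest class has size $\gtrsim S(n)/q^t$ by (T1), and \eqref{eq:s_lower} follows.

Finally, let $\C$ have minimum $\ds$-distance greater than $2t$.
The sets $\B_r(\x)$, for $\x \in \C$ and $0 \leq r \leq t$, are all disjoint.
For different codewords this is the triangle inequality, and for the same codeword it holds because $\sigma_0$ equals $\sigma_0(\x) + 2r - t$ on $\B_r(\x)$.
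By Lemma \ref{lem:ball}, each typical codeword accounts for at least
\begin{equation}
  \sum_{r=0}^{t} \frac{(m_n - 3t)^t}{r! \, (t-r)!} = \frac{2^t (m_n - 3t)^t}{t!}
\end{equation}
strings of $\Sp(n)$.
Adding the atypical codewords as in \eqref{eq:pack} gives \eqref{eq:s_upper}.
\end{IEEEproof}
\vspace{2mm}

Together with \eqref{eq:size}, the two theorems give the optimal redundancy found in \cite{kovacevic}.

\begin{corollary}
Both $\log \Ma(n;t)$ and $\log \Ms(n;t)$ are equal to $-n \log \rho - t \log n + \Oh(1)$.
\hfill \IEEEQED
\end{corollary}

\section{Concluding Remarks}

The argument has explicit error terms, so it also allows $t$ to grow with $n$.
Baker, Harman, and Pintz \cite{baker} proved that $[y - y^{0.525}, y]$ contains a prime for all large $y$.
Hence, for $t \leq n^{1/7}$, the quantities $p$, $q$ and $m_n - 3t$ equal their leading terms up to factors $1 + \Oh(n^{-1/3})$, whose $t$th powers tend to $1$.
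In the same range, Lemma \ref{lem:typical} leaves only $o\big(S(n)(2n)^{-t}\big)$ atypical strings, while the right-hand sides of \eqref{eq:a_upper} and \eqref{eq:s_upper} are at least $S(n)(2n)^{-t}$.
Theorems \ref{thm:a} and \ref{thm:s} therefore hold uniformly for $1 \leq t \leq n^{1/7}$.

The capacity of constant-weight $(d,k)$-sequences, a separate result of \cite{kovacevic}, is not rederived here; the proof above shows that the bounds on codes do not need it.
We have also not tried to narrow the gap between the constants in the lower and upper bounds.

\end{document}
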